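\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Orb}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Asymptotic classification of minimal clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that all but a doubly exponentially small proportion of the minimal clones on an $n$-element set are generated by semiprojections of three explicit types: switches, seeded switches, and forks. It follows that the number of minimal clones on an $n$-element set is asymptotic to $\binom{n}{2}(n-1)^2\,2^{(n-2)!}/(n-2)!$.
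\end{abstract}

\tableofcontents

\section{Introduction}

Problem 12 in the book of P\"oschel and Kalu\v{z}nin \cite{PK} asks for a description of all minimal clones on a finite set. Accounts of the progress made since then can be found in \cite{Quackenbush,minicourse,Szendrei}. We begin with the basic notions. Throughout, $A$ is a set with $n$ elements.

\begin{defn}
An operation is \emph{nontrivial} if it is not a projection. A clone is \emph{minimal} if it has a nontrivial member and is generated by each of its nontrivial members. The \emph{arity} of a minimal clone is the least arity of a nontrivial member. We write $M(n)$ for the number of minimal clones on $A$, and $M_k(n)$ for the number of those of arity $k$.
\end{defn}

\begin{defn}
A \emph{semiprojection} is a nontrivial operation $f$ of arity at least $3$ such that $f(x)=x_1$ whenever the tuple $x$ has a repeated entry.
\end{defn}

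\begin{thm}[Rosenberg \cite{five-types}]\label{rosenberg}
A minimal clone on $A$ of arity $k$ is generated by a $k$-ary operation of one of the following kinds: a unary operation, an idempotent binary operation, a ternary majority operation, the operation $x+y+z$ of an elementary abelian $2$-group, or a semiprojection with $k\le n$.
\end{thm}

Theorem \ref{rosenberg} does not say which of these operations generate minimal clones, or how many do. For maximal clones both questions were settled long ago: there is a complete list, and its length is known both exactly \cite{count-maximal} and asymptotically \cite{ZKY}. For minimal clones, $M(2)=7$ by Post's work and $M(3)=84$ by Cs\'ak\'any \cite{three}, and P\'alfy \cite{Palfy} showed that every arity up to $n$ occurs. Complete descriptions exist under additional hypotheses, for instance for conservative clones \cite{JQ}, for commutative clones \cite{KS}, and for clones with few binary operations \cite{LP}. Brady \cite{Brady} sorted all binary minimal clones into seven types, and pointed to the semiprojections as the remaining part of Rosenberg's program. We do not know of an earlier determination of even the order of magnitude of $\log M(n)$.

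In this paper we classify almost all minimal clones and count them. The clones which occur are the following. We write $X^{(r)}$ for the set of $r$-tuples of distinct elements of $X$. An \emph{ordering} of a set is a tuple which lists each of its elements once.

\begin{defn}\label{types}
Let $T=\{a,b\}$ be a two-element subset of $A$, let $U=A\setminus T$, let $3\le k\le n-1$, and let $c:U^{(k-1)}\to T$ be an arbitrary function. Each of the following $k$-ary operations returns $x_1$ except where stated.
\begin{enumerate}
\item The \emph{switch} given by $c$ returns $c(x_2,\dots,x_k)$ if $x_1\in T$ and $(x_2,\dots,x_k)\in U^{(k-1)}$.
\item For $k=n-2$ and $u_0\in U$, the \emph{seeded switch} given by $c$ and $u_0$ returns $c(x_2,\dots,x_k)$ in the same case, and also if $x$ is an ordering of $U$ with $x_1=u_0$.
\item For $k=n-1$, the \emph{fork} given by $c$ returns $c(x_1,x_3,\dots,x_k)$ if $x_2\in T$ and $(x_1,x_3,\dots,x_k)$ is an ordering of $U$.
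\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Every switch, seeded switch, and fork generates a minimal clone. Conversely, with $O\big(n^4\,2^{(n-2)!-(n-3)!}\big)$ exceptions, every minimal clone on an $n$-element set is generated by
\begin{enumerate}
\item a switch of arity $n-1$ or $n-2$,
\item a seeded switch, or
\item a fork.
\end{enumerate}
\end{thm}

\begin{thm}\label{count}
We have
\[
M(n)=\binom n2 (n-1)^2\,\frac{2^{(n-2)!}}{(n-2)!}+O\big(n^4\,2^{(n-2)!-(n-3)!}\big).
\]
Moreover, for each fixed $m\ge1$, we have $\log_2 M_{n-m}(n)\sim (n-2)!/(m-1)!$ as $n\to\infty$.
\end{thm}

The relative error in this formula, and the proportion of exceptions in Theorem \ref{main}, are $O\big((n-2)!\,2^{-(n-3)!}\big)$. Up to an error of this size, the seeded switches account for a proportion $(n-2)^2/(n-1)^2$ of all minimal clones. So almost every minimal clone is generated by a seeded switch. The result is asymptotic, and does not describe the exceptional clones, which include all those of bounded arity.

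Several of our tools are adapted from the binary case. Right orbits, the iteration of binary operations, and the passage to a smallest nontrivial subalgebra are used in \cite{Brady}. Our division into external and internal clones is modeled on the contrast drawn there between dispersive algebras and partial semilattices, the latter going back to Bulatov \cite{Bulatov}. Proposition \ref{transfer} is a form of the principle on absorption identities due to Kearnes \cite{Kearnes} and L\'evai and P\'alfy \cite{LP}. Lemma \ref{rules}(b) is close in spirit to the transitivity conditions of Je\v{z}ek and Quackenbush \cite{JQ}. Apart from Theorem \ref{rosenberg}, everything we need about clones is proved below.

\bigskip

Section \ref{s-concepts} sets up the tools. In Section \ref{s-types} we show that the three types generate minimal clones, and count those clones. Section \ref{s-proof} shows that few other minimal clones exist, and completes the proofs of Theorems \ref{main} and \ref{count}.

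\section{Concepts and techniques}\label{s-concepts}

We write $[x]$ for the set of entries of a tuple $x$, and $x[i\to v]$ for the tuple obtained by replacing its $i$th entry with $v$. For $\sigma\in S_k$ we put $\sigma x=(x_{\sigma(1)},\dots,x_{\sigma(k)})$ and $g^\sigma(x)=g(\sigma x)$. For each $i$, the formula
\[
(g*_ih)(x)=g\big(x[i\to h(x)]\big)
\]
defines an associative product on $k$-ary operations. The falling factorial is written $(n)_r$, and logarithms are to base $2$.

Let $f$ be a $k$-ary semiprojection and let $\cC=\Clo(f)$. On an input with fewer than $k$ distinct entries, a term in $f$ returns its leftmost variable. Since $k\ge3$, the index of this variable depends only on the operation defined by the term.

\begin{defn}
This index is called the \emph{head} of the operation. If $t\in\cC$ has head $i$, then its \emph{support} is $\supp t=\{x\mid t(x)\ne x_i\}$. We write $\cC_1$ for the set of $k$-ary members of $\cC$ with head $1$.
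\end{defn}

For the rest of this section $\cC$ is minimal. Then every nontrivial member of $\cC_1$ is a semiprojection which generates $\cC$.

\begin{defn}
Let $g\in\cC_1$ and let $X$ be a $k$-element set. A \emph{source} of $X$ for $g$ is the first entry of an ordering of $X$ which lies in $\supp g$. We call $X$ \emph{live} if it has a source for $f$.
\end{defn}

\begin{prop}\label{transfer}
If $X$ is live and $t\in\cC$ is nontrivial, of any arity, then $\supp t$ contains a tuple with all of its entries in $X$.
\end{prop}
\begin{proof}
Otherwise $t$ acts on $X$ as a projection, and so does every member of $\Clo(t)=\cC$. Since $k\ge3$, the semiprojection $f$ must then act on $X$ as the first projection, so $X$ is not live.
\end{proof}

In particular, liveness does not depend on the choice of $f$. We call a live set $X$ \emph{minimal} if the subalgebra $\Sg(X)$ which it generates is as small as possible. In this case every live subset of $\Sg(X)$ generates $\Sg(X)$.

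\begin{defn}
The \emph{right orbit} $\Orb(u)$ of $u\in A$ is the set of all values $t(u,\dots)$, where $t\in\cC$ has head $1$. We say that $u$ is
\begin{itemize}
\item a \emph{sink} if $\Orb(u)=\{u\}$,
\item a \emph{target} if $u\in\Orb(p)$ for some $p\ne u$,
\item \emph{recurrent} if $u\in\Orb(v)$ for some $v\in\Orb(u)\setminus\{u\}$, and \emph{transient} otherwise.
\end{itemize}
\end{defn}

For any nontrivial $g\in\cC_1$, the set $\Orb(u)$ is the closure of $\{u\}$ under the maps $v\mapsto g(v,w)$ with $w\in A^{k-1}$. Hence the targets are exactly the values which $g$ takes on its support. Sinks are transient, and so are elements which are not targets.

\begin{prop}\label{symmetrize}
Let $g\in\cC_1$, let $\Sigma\le S_k$ fix $1$, and let $g^\Sigma$ be the $*_1$-product of all the $g^\sigma$ with $\sigma\in\Sigma$, in some fixed order. If $x_1$ is transient, then $x\in\supp g^\Sigma$ if and only if $\sigma x\in\supp g$ for some $\sigma\in\Sigma$.
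\end{prop}
\begin{proof}
The product applies the maps $v\mapsto g(v,x_{\sigma(2)},\dots,x_{\sigma(k)})$ to $x_1$ one after another. Once the value has left $x_1$ it cannot return.
\end{proof}

\begin{defn}
A $k$-ary $t\in\cC$ with head $i$ has an \emph{internal value} at $x\in A^{(k)}$ if $t(x)=x_j$ for some $j\ne i$. The clone $\cC$ is \emph{internal} if some $k$-ary member has an internal value, and \emph{external} otherwise.
\end{defn}

Finally, we put
\[
N=(n-2)!,\qquad L=N/\sqrt n.
\]

\begin{prop}\label{sparse}
For $k\le n$, there are $2^{o(N)}$ partial functions from $A^{(k)}$ to $A$ whose domain has at most $L$ elements.
\end{prop}
\begin{proof}
Such a function is a subset of size at most $L$ of a set of size at most $n\cdot n!$. There are at most $(e\,n\cdot n!/L)^L=2^{O(L\log n)}$ such subsets.
\end{proof}

\section{Descriptions of the three types}\label{s-types}

Let $f$ be one of the operations of Definition \ref{types}. All the values of $f$ on its support lie in $T$. Consequently, whenever a term in $f$ takes a value in $U$, this is the value of its head variable. A term with head $1$ has the form
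\[
f(\cdots f(f(x_1,s^1),s^2)\cdots,s^r),
\]
where each $s^i$ is a tuple of $k-1$ terms. We call the $s^i$ the \emph{steps} of the term.

\subsection{Switches and seeded switches}

\begin{prop}\label{switch-minimal}
A switch or seeded switch $f$ generates a minimal clone. The operations of the same type in $\Clo(f)$, with the same $k$ and $T$ (and $u_0$), are exactly the $f^\sigma$ with $\sigma(1)=1$.
\end{prop}
\begin{proof}
Call a step \emph{regular} if the head variables of its $k-1$ terms are distinct from each other and from $x_1$. Suppose that a term with head $1$ is nontrivial at some input. At the first step which changes the value, $f$ is applied to an injective tuple whose first entry is $x_1$ and whose other entries lie in $U$. These entries are values of head variables, so this step is regular. Thus every nontrivial term with head $1$ has a regular step. By identifying and renaming variables we obtain from it a $k$-ary term $g$ with head $1$ and a regular step. We now evaluate an arbitrary such $g$.

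Suppose that $x_1\in T$ and $(x_2,\dots,x_k)\in U^{(k-1)}$. Only $k-1$ elements of $U$ occur in the computation, so a subterm with head $j\ge2$ has the value $x_j$. A subterm with head $1$ has a value in $T$. Hence the irregular steps have no effect, while each regular step overwrites the current value. So $g(x)=f^\sigma(x)$, where $\sigma$ fixes $1$ and is determined by the last regular step. This proves the second assertion, since $c$ can be read off from these inputs.

Suppose that $f$ is seeded and that $x$ is an ordering of $U$ with $x_1=u_0$. Again a subterm with head $j\ge2$ has the value $x_j$, so after a regular step the value lies in $T$. Thus $g(x)\in T$.

At all other inputs $g(x)=x_1$. Indeed, the first step to change the value would be regular, so it would apply $f$ to a rearrangement of $x$ beginning with $x_1$.

It follows that $g*_1g=f^\sigma$. So every nontrivial member of $\Clo(f)$ generates $f$.
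\end{proof}

\subsection{Forks}

\begin{prop}\label{fork-minimal}
A fork $f$ generates a minimal clone. The forks in $\Clo(f)$ with the same $T$ are exactly the $f^\sigma$ where $\sigma$ fixes $1$ and $2$.
\end{prop}
\begin{proof}
Identifying $a$ with $b$ gives a $k$-element quotient of $(A,f)$, on which every permutation of $U$ is an automorphism. If a term with head $1$ is nontrivial at some input, then $x_1\in U$ and the value is in $T$. This remains so when $b$ is replaced by $a$ throughout the input. So the term is nontrivial on the $k$-element set $U\cup\{a\}$, and identifying variables gives a nontrivial $k$-ary term $g$ with head $1$.

A tuple $x\in\supp g$ must list all of $U$, together with one element of $T$ in some position $j\ge2$. For such tuples, the quotient shows that the set of subterms taking a value in $T$ depends only on $j$. After permuting variables we may assume that $j=2$ occurs in $\supp g$. For the tuples with $j=2$, the first step to change the value is always the same one, and later steps have no effect. Its last $k-2$ entries are values of head variables. Hence $g(x)=f^\sigma(x)$ on all these tuples, for a single $\sigma$ which fixes $1$ and $2$. This proves the second assertion.

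For any other $x$, the tuple $x[2\to g(x)]$ has a repeated entry or two entries from $T$. Hence $g*_2g=f^\sigma$, and $g$ generates $f$.
\end{proof}

\subsection{Counting the three types}

\begin{prop}\label{family-count}
The switches of arities $n-1$ and $n-2$, the seeded switches, and the forks generate
\[
\binom n2(n-1)^2\,\frac{2^N}{N}+O(n^3\,2^{N/2})
\]
distinct clones. For $3\le k\le n-1$, the $k$-ary switches generate at least $(2^{(n-2)_{k-1}}-2)/(k-1)!$ distinct clones.
\end{prop}
\begin{proof}
We may discard the constant functions $c$. Then the clone determines $k$, and it determines $T$ as the set of targets. The set of non-sinks is $T$, $T\cup\{u_0\}$, or $U$, according to the type. By Propositions \ref{switch-minimal} and \ref{fork-minimal}, the clone determines $c$ exactly up to permuting $r$ of its coordinates, where $r=k-1$ for the two kinds of switch and $r=k-2$ for forks. This gives the second assertion.

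For $k\in\{n-1,n-2\}$ the domain of $c$ has $N$ elements. A non-identity permutation of coordinates has no fixed point on this domain, so it fixes at most $2^{N/2}$ functions. By the orbit-counting lemma there are $2^N/r!+O(2^{N/2})$ classes of functions $c$. For each $T$, the main terms are therefore $2^N/N$ times
\[
1,\qquad n-2,\qquad (n-2)^2,\qquad n-2,
\]
for switches of arity $n-1$, switches of arity $n-2$, seeded switches, and forks, respectively. These numbers add up to $(n-1)^2$.
\end{proof}

\section{Proof of the classification}\label{s-proof}

The argument goes as follows.
\begin{itemize}
\item In each minimal clone of large arity we choose a special generator, which is determined by $o(N)$ bits together with its values on a certain set of tuples. If this set has at most $L$ elements, then the clone is one of $2^{o(N)}$ exceptions.
\item In the external case, the tuples in the support avoid right orbits (Lemma \ref{antichain}). So the set can be large only if there are just two targets (Proposition \ref{external-structure}). This leads to the two kinds of switch.
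\item In the internal case, a generator of smallest support obeys three combinatorial rules (Lemma \ref{rules}). If the set is large, these force $k=n-1$ (Proposition \ref{internal-arity}) and again two targets (Proposition \ref{internal-structure}). This leads to the forks.
\end{itemize}
Until the last subsection, $n$ is large, $\cC=\Clo(f)$ is a minimal clone generated by a semiprojection of arity $k\ge n/2$, and $m=n-k$. All implied constants are absolute. Note that any quantity which is $O((n-3)!)$ is $o(L)$. When a pair $T=\{a,b\}$ is specified, $U$ denotes $A\setminus T$.

\subsection{External clones}

An external clone has $m\ge1$, since a value on the support lies outside the input tuple.

\begin{lem}\label{antichain}
Suppose that $\cC$ is external, $g\in\cC_1$, and $x\in\supp g$. Then $x_j\notin\Orb(x_i)$ whenever $j\ge2$ and $i\ne j$.
\end{lem}
\begin{proof}
Otherwise, for some $t\in\cC$ with head $1$, the operation
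\[
h(w,v)=g\big(w[j\to t(w_i,v)]\big)
\]
is nontrivial. It has head $1$. Let $X$ be a minimal live set. By Proposition \ref{transfer} there are $w,v$ with entries in $X$ such that $z=w[j\to t(w_i,v)]$ lies in $\supp g$. The entries of $z$ outside position $j$ are distinct elements of $X$, so there is an ordering $y$ of $X$ which agrees with $z$ in these positions. Identifying variables in $t$ gives a $k$-ary $t'$ with head $i$ such that $z=y[j\to t'(y)]$.

The set $[z]$ is live and contained in $\Sg(X)$, so it generates $\Sg(X)$. Hence $y_j=r(z)$ for some $k$-ary $r\in\cC$. The operation $r*_jt'$ does not have head $j$, but it takes the value $y_j$ at $y$. This is an internal value, a contradiction.
\end{proof}

\begin{lem}\label{sources}
Suppose that all targets lie in $T=\{a,b\}$. Let $g\in\cC_1$ be nontrivial, and suppose that
\begin{itemize}
\item no tuple in $\supp g$ has an entry from $T$ in a position $j\ge2$, and
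\item for $x_1\in U$, whether $x\in\supp g$ is unaffected by permuting $x_2,\dots,x_k$.
\end{itemize}
Then every $k$-element set $X\subseteq U$ has at most two sources for $g$. If some element of $T$ is not a sink, then $X$ has at most one.
\end{lem}
\begin{proof}
For $j\ge2$, define a term $t_j(w_1,\dots,w_k,v)$ as follows. Start with $y=w_j$. For each $i\ne j$ in turn, replace $y$ by $g(y,v,w^{ij})$, where $w^{ij}$ lists the $w_l$ with $l\ne i,j$. The value of $t_j$ is either $w_j$ or an element of $T$. Put
\[
h(w,v)=g(w_1,t_2,\dots,t_k).
\]
For $v\in T$ we have $h(w,v)=g(w)$, so $h$ is nontrivial.

Suppose that $X$ has three sources. By Proposition \ref{transfer} there are $w,v$ with entries in $X$ and $h(w,v)\ne w_1$. Then no $t_j$ lies in $T$, so $t_j=w_j$ for all $j\ge2$. Hence $w$ is an ordering of $X$, and $v=w_i$ for some $i$. Choose a source $w_j$ with $j\notin\{1,i\}$. The tuple $(w_j,v,w^{ij})$ is an ordering of $X$ beginning with a source, so it lies in $\supp g$. This forces $t_j\in T$, a contradiction.

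For the last assertion, put $g_j=g^{(1\,j)}$ and $h'(x)=g(x_1,g_2(x),\dots,g_k(x))$. If $x_1\in T$, then $g_j(x)=x_j$ for all $j\ge 2$, so $h'(x)=g(x)$. Thus $h'$ is nontrivial. If $X$ is live, then as above there is an ordering $x$ of $X$ such that no $g_j(x)$ lies in $T$. So none of $x_2,\dots,x_k$ is a source.
\end{proof}

\begin{prop}\label{external-structure}
With $2^{o(N)}$ exceptions, an external clone has exactly two targets $a,b$, and $\Orb(a)=\Orb(b)=\{a,b\}$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the stabilizer of $1$ in $S_k$. Take $g=f^\Sigma$ if some transient element is not a sink, and $g=f$ otherwise. By Proposition \ref{symmetrize}, $g$ is nontrivial, and for transient $x_1$, whether $x\in\supp g$ does not depend on the order of $x_2,\dots,x_k$.

Let $E$ be the set of $x\in\supp g$ such that $x_1$ is recurrent or $|\Orb(x_1)|\ge3$. The operation $g$ is determined by the right orbits, by the transient sources of each $k$-element set, and by its restriction to $E$. The first two items take $O(n2^n)$ bits. By Proposition \ref{sparse}, we may therefore assume that $|E|>L$.

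Split $E$ into $E_2,E_3,E_4$ according to whether $|\Orb(x_1)|$ is $2$, $3$, or at least $4$. For $x\in E$, the entries $x_2,\dots,x_k$ avoid $\Orb(x_1)$ by Lemma \ref{antichain}. Hence $|E_4|\le n(n-4)!=o(L)$, and one of $E_2,E_3$ has at least $L/3$ elements. Put $W(x)=[x]\cup\Orb(x_1)$. We claim that
\begin{equation}\label{hull}
q\in\Orb(p)\setminus\{p\}\ \text{ and }\ p,q\in W(x)\quad\implies\quad q\in\Orb(x_1).
\end{equation}
Otherwise $q=x_j$ with $j\ge2$. Then $p\notin[x]$ by Lemma \ref{antichain}, so $p\in\Orb(x_1)$, which gives $q\in\Orb(x_1)$ after all.

{\bf Case 1.} Suppose that $|E_3|\ge L/3$, so that $m\ge2$. For any fixed $p$, at most $n(n-4)!$ tuples of $E_3$ have $p\notin W(x)$, and at most $(n-3)!$ have $x_1=p$. So any six given elements lie in $W(x)\setminus\{x_1\}$ for some $x\in E_3$. By \eqref{hull}, any three targets lie in a two-element set $\Orb(x_1)\setminus\{x_1\}$. Thus the targets form a pair $T$, and every $x\in E_3$ has $x_1\in U$ and $\Orb(x_1)=\{x_1\}\cup T$.

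At most $(n-3)_{k-1}=(n-3)!/(m-2)!$ tuples of $E_3$ share a first entry. So the number of $u\in U$ with $T\subseteq\Orb(u)$ is at least $(n-2)(m-2)!/(3\sqrt n)>m$. Every injective $k$-tuple therefore contains such a $u$. By Lemma \ref{antichain}, no tuple of $\supp g$ has an entry from $T$ in a position $j\ge2$. In particular $E_3\subseteq U^{(k)}$. The elements of $U$ are transient, so Lemma \ref{sources} gives
\[
|E_3|\le2\binom{n-2}{k}(k-1)!\le 2N/k=o(L),
\]
a contradiction.

{\bf Case 2.} Suppose that $|E_2|\ge L/3$. The recurrent elements whose right orbits have size two fall into disjoint pairs $\{a,b\}$ with $\Orb(a)=\Orb(b)=\{a,b\}$. By Lemma \ref{antichain}, a tuple in $\supp g$ omits an element of each pair, so there are at most $m$ pairs. For any fixed $p$, the number of $x\in E_2$ with $p\notin W(x)$ is therefore at most $2m(n-3)_{k-1}\le6(n-3)!$. As before, \eqref{hull} shows that any three targets lie in a two-element set $\Orb(x_1)$. So there is just one such pair, and it contains every target.
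\end{proof}

\begin{prop}\label{external-count}
Consider the external clones which satisfy the conclusion of Proposition \ref{external-structure}. For $m\in\{1,2\}$, all but $O(n^4\,2^{N-(n-3)!})$ of them are generated by a switch or a seeded switch. For $m\ge3$, there are at most $2^{N/(m-1)!+o(N)}$ of them, uniformly in $m$.
\end{prop}
\begin{proof}
Fix $T=\{a,b\}$. The right orbit of every non-sink contains $T$. So by Lemma \ref{antichain}, for every $g\in\cC_1$, each $x\in\supp g$ has $(x_2,\dots,x_k)\in U^{(k-1)}$. Each $w\in U^{(k-1)}$ gives a map $g(\cdot,w):T\to T$. There are $(n-2)_{k-1}=N/(m-1)!$ such tuples $w$.

Suppose first that all elements of $U$ are sinks and all the maps $f(\cdot,w)$ are bijections. Identify $T$ with $\mathbb Z/2$ and write $f(t,w)=t+\nu(w)$. Then $f*_1f^{(2\,3)}$ has the same form, with $\nu$ replaced by $\nu(w_1,w_2,\dots)+\nu(w_2,w_1,\dots)$. Either this operation is nontrivial, or $\nu$ is already symmetric in $w_1,w_2$. In both cases $\cC$ has a generator of this form with $\nu$ symmetric in $w_1,w_2$. There are at most $2^{N/(2(m-1)!)}$ of these, which is within the stated bounds.

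Otherwise, put $g=f^\Sigma*_1f^\Sigma$, where $\Sigma$ is the stabilizer of $1$. Let $Y\subseteq U$ have $k-1$ elements, and let $w$ range over its orderings. If some $f(\cdot,w)$ is constant, then all the $g(\cdot,w)$ are constant, and we call $Y$ \emph{active}. If not, then all the $g(\cdot,w)$ are squares of bijections of $T$, and so are the identity. The operation $g$ is nontrivial, either because some $Y$ is active or by Proposition \ref{symmetrize}. Since $a$ is not a sink, it follows that some $Y$ is active in either case. By Proposition \ref{symmetrize} and Lemma \ref{sources}, every $k$-element subset of $U$ has at most one source for $g$.

To specify $g$, we choose one of $2^{(k-1)!}+1$ options for each $Y$. For each live $X\subseteq U$, we choose a source and $(k-1)!$ values in $T$. This takes at most
\[
\frac{N}{(m-1)!}+\binom{n-2}{k}(k-1)!+O(n2^n)=\frac{N}{(m-1)!}+o(N)
\]
bits, which proves the assertion for $m\ge3$. If $m=1$, then the only $Y$ is $U$, and $U$ has no $k$-element subsets, so $g$ is a switch.

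Now let $m=2$, so that $|U|=k$. If $U$ is not live, then $g$ is determined by the maps $g(\cdot,w)$, and it is a switch when every $Y$ is active. Suppose that $U$ is live, with source $u_0$. Define $g'(x)$ by applying to $g(x)$, one after another, the maps
\[
v\mapsto g(v,x_{i_2},\dots,x_{i_k})
\]
for all sequences of distinct indices $i_2,\dots,i_k\in\{1,\dots,k\}$, ending with $2,\dots,k$. Then $g'(x)=g(x)$ unless $x$ is an ordering of $U$ with $x_1=u_0$. For such an $x$ we have $g(x)\in T$, and at least one of the maps applied is constant on $T$. So $g'(x)$ depends only on $x$ and the maps $g(\cdot,w)$. Thus $\cC=\Clo(g')$ is determined by $u_0$ and these maps. If every $Y$ is active, then $g'$ is a seeded switch.

There are $n-2$ sets $Y$. So the number of clones with $m=2$ for which some $Y$ is inactive is at most
\[
\binom n2(n-1)(n-2)\big(2^{(n-3)!}+1\big)^{n-3}=O\big(n^4\,2^{N-(n-3)!}\big).\qedhere
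\]
\end{proof}

\subsection{Internal clones}

Suppose that $\cC$ is internal. Among its $k$-ary members which have an internal value, choose $s$ with $|\supp s|$ as small as possible. After permuting variables, $s\in\cC_1$ and $s(x)=x_2$ for some injective $x$. Passing to a $*_2$-power of $s$ keeps this value and does not enlarge the support. So we may assume that $s*_2s=s$. Put
\[
P=\supp s,\qquad R=\{x\in P\mid s(x)=x_2\},\qquad Q=P\setminus R,
\]
and write $x'=x[2\to s(x)]$. If $x\in P$, then $s(x')=s(x)\ne x_1$, so $x'\in R$. In particular $x'$ is injective, so $s(x)\notin[x]$ for $x\in Q$. For $x\in Q$ we define
\[
\tau(x)=\{x_1,x_2,s(x)\},\qquad W(x)=[x]\cup\{s(x)\}.
\]
Finally, let $G$ be the set of $\sigma\in S_k$ such that $\sigma x\in R$ for some $x\in R$.

\begin{lem}\label{rules}
The following hold.
\begin{itemize}
\item[(a)] If $x\in Q$, $z\in P$, and $\tau(x)\subseteq[z]$, then $z_1=s(x)$.
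\item[(b)] If $\sigma\in G$, then $\sigma x\in P$ for every $x\in R$.
\item[(c)] Given $p,q$ and a set of size $k+1$, at most two $k$-element subsets of this set have an ordering in $R$ which begins with $p,q$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $X$ be a minimal live set. We first show that if $x\in Q$ is an ordering of $X$ and $j\ge3$, then the set of entries of $x[j\to s(x)]$ is not live. If it were, it would generate $\Sg(X)$, so there would be a $k$-ary $r\in\cC$ such that $q=r*_js$ has $q(x)=x_j$. For $w\notin Q$ the tuple $w[j\to s(w)]$ has a repeated entry, so $r$ returns its head on this tuple.

If the head of $r$ is not $j$, then $\supp q\subseteq Q$, and $q$ has an internal value at $x$. This contradicts the choice of $s$, since $|Q|<|P|$. If the head of $r$ is $j$, then $q$ agrees with $s$ outside $Q$. Then $s*_2q$ has internal values on $R$, and its support is contained in $P\setminus\{x\}$. This is again a contradiction.

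Now suppose that (a) fails, with $x_1,x_2,s(x)$ in positions $\alpha,\beta,\gamma$ of $z$ and $\gamma\ne1$. Then the operation
\[
h(w,v)=s\big(w[\gamma\to s(w_\alpha,w_\beta,v)]\big)
\]
has head $1$ and is nontrivial. By Proposition \ref{transfer}, there are $w,v$ with entries in $X$ such that $\tilde z=w[\gamma\to s(\tilde x)]$ lies in $P$, where $\tilde x=(w_\alpha,w_\beta,v)$. Since $\tilde z$ is injective, $s(\tilde x)\ne\tilde x_1,\tilde x_2$. So $\tilde x\in Q$, and $\tilde x$ is an ordering of $X$. The live set $[\tilde z]$ consists of $s(\tilde x)$ and $k-1$ elements of $X$, including $\tilde x_1$ and $\tilde x_2$. We have just shown that this is impossible.

(b) Suppose that $x,\sigma x,\tilde x\in R$ but $\sigma\tilde x\notin P$. Put $q(w)=s(\sigma w')$. For $w\notin P$ the tuple $w'$ has a repeated entry, so $\supp q\subseteq P$. Also, $q(x)=x_{\sigma(2)}$ and $q(\tilde x)=\tilde x_{\sigma(1)}$.

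If $\sigma(1)\ne2$, then $q$ has head $\sigma(1)$. It has an internal value at $x$, and its support omits $\tilde x$. If $\sigma(1)=2$, then $q$ has head $1$. In this case $s*_2q$ has an internal value at $\tilde x$, and its support is contained in $P\setminus\{x\}$. Both cases contradict the choice of $s$.

(c) Suppose that there are three such orderings. They give three lists $v^1,v^2,v^3$ of $k-2$ of the variables $w_3,\dots,w_{k+1}$, omitting distinct variables $w_{j_1},w_{j_2},w_{j_3}$. Put
\[
y_0=w_2,\qquad y_i=s(w_1,y_{i-1},v^i)\quad(i=1,2,3).
\]
The $(k+1)$-ary operation $y_3$ has head $1$. It is nontrivial, since it takes the value $q$ at an input with $w_1=p$.

Let $w$ be any tuple in its support. Then each of the three tuples $(w_1,y_{i-1},v^i)$ lies in $P$. Any two of the variables $w_1,w_3,\dots,w_{k+1}$ occur together in one of them, so their values are distinct. By the first tuple, $w_2$ differs from all of these except possibly $w_{j_1}$. If $w_2=w_{j_1}$, then the second tuple contains $w_1,y_1,w_2$ in distinct positions. So the first tuple lies in $Q$, and the second violates (a). Hence $w$ has $k+1$ distinct entries, contradicting Proposition \ref{transfer}.
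\end{proof}

\begin{prop}\label{internal-arity}
With $2^{o(N)}$ exceptions, an internal clone has $k=n-1$, and there are $a\ne b$ such that at least $(k-1)!/(48\sqrt n)$ tuples $x\in Q$ have $x_2=a$ and $s(x)=b$.
\end{prop}
\begin{proof}
If $m=0$, then $Q$ is empty. By Lemma \ref{rules}(b), $G$ is then a subgroup of $S_n$, and $R$ is one of its orbits on the orderings of $A$. Every subgroup of $S_n$ is generated by at most $\log n!$ elements, so there are $2^{o(N)}$ possibilities for $s$.

Let $m\ge1$, and let $H$ be the set of elements of $G$ which fix $1$ and $2$. If $x\in R$, then by Lemma \ref{rules}(b) the orderings of $[x]$ in $R$ which begin with $x_1,x_2$ are exactly the $\sigma x\notin Q$ with $\sigma\in H$. So $s$ is determined by its restriction to $Q$, by $H$, and by at most $n^22^n$ representative tuples from $R$. The set $H$ takes $(k-2)!\le(n-3)!$ bits. By Proposition \ref{sparse}, we may assume that $|Q|>L$.

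For $x\in Q$, the tuples $x$ and $x'$ both lie in $P$ and begin with $x_1$. From $W(x)$ they omit only $s(x)$ and $x_2$, respectively. So Lemma \ref{rules}(a) shows that for $x,\tilde x\in Q$,
\begin{equation}\label{pairs}
\tau(\tilde x)\subseteq W(x)\ \text{ and }\ x_1\ne s(\tilde x)\quad\implies\quad\{x_2,s(x)\}\subseteq\tau(\tilde x).
\end{equation}
It follows that at most $12$ ordered pairs $(x_2,s(x))$ occur among the $x\in Q$ with a given $W(x)$. To see this, fix one such tuple $\tilde x$. Those with $x_1\ne s(\tilde x)$ have their pair inside $\tau(\tilde x)$. If $\hat x$ is one of the others, then all the others have $x_1=\hat x_1\ne s(\hat x)$, so they have their pair inside $\tau(\hat x)$.

Since $k\ge n/2$, we have
\[
\binom n{k+1}(k-1)!=\frac{n!}{(m-1)!\,k(k+1)}\le\frac{4N}{(m-1)!}.
\]
By averaging, there is a set $Q_0\subseteq Q$ on which $W(x)$ is constant, $x_2=a$, and $s(x)=b$, such that
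\[
|Q_0|\ge\frac{(k-1)!\,(m-1)!}{48\sqrt n}.
\]
It remains to rule out $m\ge2$. Let $T=\{a,b\}$, and let $F\subseteq U$ be the set of first entries of tuples in $Q_0$. Then $|F|\ge|Q_0|/(k-2)!>m+3$. So every injective $k$-tuple meets $F$, and Lemma \ref{rules}(a) gives
\begin{equation}\label{both}
z\in P\ \text{ and }\ T\subseteq[z]\quad\implies\quad z_1=b.
\end{equation}

Suppose that $m\ge2$. The number of $x\in Q$ with $T\not\subseteq W(x)$ or $x_1=b$ is at most
\[
24\binom{n-1}{k+1}(k-1)!+12\binom n{k+1}(k-2)!=O((n-3)!).
\]
For every other $x\in Q$, applying \eqref{both} to $x$ and $x'$ shows that $\{x_2,s(x)\}=T$. Such an $x$ is determined by $x'\in R$. This tuple begins with some $u\in U$ and $t\in T$, and its set of entries is $Y\cup\{t\}$ for some $Y\subseteq U$ of size $k-1$. As $m\ge2$, the set $Y$ lies in a $k$-element set $V\subseteq U$. By Lemma \ref{rules}(c), each choice of $V$, $u\in V$ and $t\in T$ allows at most two sets $Y$. So the number of these $x$ is at most
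\[
4k\binom{n-2}k(k-2)!\le\frac{4N}{k-1}=O((n-3)!).
\]
This contradicts $|Q|>L$.
\end{proof}

\begin{prop}\label{internal-structure}
Suppose that the conclusion of Proposition \ref{internal-arity} holds, and put $T=\{a,b\}$. Then for every $x\in P$ we have $x_2,s(x)\in T$, and $(x_1,x_3,\dots,x_k)$ is an ordering of $U$.
\end{prop}
\begin{proof}
Let $Q_0$ be the given set of tuples and let $F$ be the set of their first entries. As above, $|F|>4$, and \eqref{pairs} and \eqref{both} hold. Now $W(x)=A$ for every $x\in Q$, and $|U|=k-1$. The tuples $x\in Q_0$ are orderings of $X_a=U\cup\{a\}$, and the corresponding $x'\in R$ are orderings of $X_b=U\cup\{b\}$.

Let $G_2$ be the set of elements of $G$ which fix $2$, and let $\Gamma$ be the group it generates. Comparing the tuples $x'$ for $x\in Q_0$ shows that $|G_2|\ge|Q_0|$. So $\Gamma$ has index at most $48\sqrt n<k-1$ in the symmetric group on the $k-1$ positions other than $2$. An intransitive subgroup has index at least $k-1$, so $\Gamma$ is transitive on these positions.

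{\bf Claim 1.} No tuple in $R$ contains both $a$ and $b$. Every $x\in Q$ has $T\subseteq\tau(x)$, and if $T\not\subseteq[x]$, then $\{x_2,s(x)\}=T$.

{\bf Proof of Claim 1.} Choose $\sigma\in G_2$ which moves $1$. If $z\in R$ contains $a$ and $b$, then $z$ and $\sigma z$ both lie in $P$ and have different first entries, contrary to \eqref{both}. Given $x\in Q$, choose a tuple of $Q_0$ whose first entry is not $s(x)$. Then \eqref{pairs} gives $T\subseteq\tau(x)$. Since $x'\in R$, we have $T\ne\{x_1,s(x)\}$. If $T\not\subseteq[x]$, we also have $T\ne\{x_1,x_2\}$. This proves Claim 1.

Let $z\in R$ and $\sigma\in G$. Then $\sigma z\in P$ by Lemma \ref{rules}(b). By Claim 1, either $\sigma z\in R$, or replacing its second entry by the other element of $T$ gives a tuple in $R$. This has two consequences.
\begin{itemize}
\item[(i)] The image of $R$ under the identification of $a$ with $b$ is invariant under the group generated by $G$.
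\item[(ii)] If $z\in R$ and $z_2=e\in U$, then $\sigma z\in R$ for all $\sigma\in\Gamma$. So for every $p\in[z]\setminus\{e\}$, some ordering of $[z]$ in $R$ begins with $p,e$.
\end{itemize}
Write $p\to q$ if some tuple in $R$ begins with $p,q$.

{\bf Claim 2.} Suppose that $z\in P$ and $z_1\to z_j$ for all $j\in J\subseteq\{2,\dots,k\}$. Then for every live $X$, there is a tuple in $P$ whose entries in the positions $J$ are values of $s$ at orderings of $X$ lying in $P$.

{\bf Proof of Claim 2.} In $s(w)$, substitute $s(w_1,v^j)$ for each $w_j$ with $j\in J$, using new variables $v^j$. The resulting operation is nontrivial by hypothesis. Apply Proposition \ref{transfer} to it. The outer tuple is injective, so the substituted values differ from $w_1$. This proves Claim 2.

{\bf Claim 3.} Every $z\in R$ has $z_2\in T$.

{\bf Proof of Claim 3.} Suppose that $z\in R$ and $z_2=e\in U$. By Claim 1, $z$ contains all of $U$, so $p\to e$ for all $p\in U\setminus\{e\}$ by (ii). Choose $x\in Q_0$ with $x_1\ne e$. The tuple $x'$ contains both $b$ and $e$, and we have $x_1\to b$ and $x_1\to e$. Apply Claim 2 to these two positions and the set $X_b$. By \eqref{both}, the two resulting values are not both in $T$. So by Claim 1, some ordering of $X_b$ in $R$ has its second entry in $U$.

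The set $X_b$ also has orderings in $R$ with second entry $b$. Thus some element of $G$ moves $2$. Since $\Gamma$ is transitive on the other positions, $G$ generates a doubly transitive group. By (i), we have $p\to q$ for all distinct $p,q\in U$.

We may now apply Claim 2 to $x'$ with $J=\{2,\dots,k\}$ and the set $X_a$. It shows that $s$ takes at least $k-1$ distinct values on the orderings of $X_a$ in $P$. At least $k-3$ of these lie in $U$. So by Claim 1, all but at most two elements of $U$ are second entries of orderings of $X_a$ in $R$. Using (ii), we draw two conclusions.
\begin{itemize}
\item For two such elements $e_1,e_2$, there are orderings of $X_a$ in $R$ beginning with $e_1,e_2$ and with $e_2,e_1$. Hence some $\sigma\in G$ interchanges $1$ and $2$.
\item One such element $u$ belongs to $F$, and $a\to u$.
\end{itemize}

Define an operation $h\in\cC$ with head $1$ by
\[
y_1=s(w),\qquad y_2=s(y_1,w_1,v),\qquad h(w,v)=s(y_2,w_1,w_{\sigma(3)},\dots,w_{\sigma(k)}).
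\]
We show that $h(w,v)=w_1$ whenever $w_1\in U$. First, a tuple $\tilde x$ with $\tilde x_2\in U$ cannot lie in $Q$, since Claim 1 would give $T=\{\tilde x_1,s(\tilde x)\}\subseteq[\tilde x']$. Hence $y_2\in\{y_1,w_1\}$. If $y_2=w_1$, then $h(w,v)=w_1$. Otherwise $y_2=y_1\ne w_1$, so $w'\in R$ and $h(w,v)=s(\sigma w')$. The tuple $\sigma w'$ lies in $P$ by Lemma \ref{rules}(b), and its second entry is $w_1\in U$. So it lies in $R$, and $h(w,v)=w_1$.

If $h$ were nontrivial, it would generate $\cC$, and then every element of $U$ would be a sink. This is false for the elements of $F$, so $h$ is trivial. On the other hand, choose $w\in R$ beginning with $a,u$, and choose $v$ with $(u,a,v)\in Q_0$. Then $y_1=u$ and $y_2=b$, so $h(w,v)=s(b,a,\dots)$. This differs from $w_1=a$, because no tuple in $R$ contains both $a$ and $b$. This contradiction proves Claim 3.

Finally, let $x\in P$. Claims 1 and 3, applied to $x'$, show that $s(x)\in T$ and that $(x_1,x_3,\dots,x_k)$ is an ordering of $U$. If $x\in R$, then $x_2=s(x)\in T$. If $x\in Q$, then $x_2\in T$ because $T\subseteq\tau(x)$.
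\end{proof}

\begin{prop}\label{internal-count}
All but $2^{N/2+o(N)}$ internal clones are generated by forks.
\end{prop}
\begin{proof}
We may assume the conclusions of Propositions \ref{internal-arity} and \ref{internal-structure}. Then $(k-1)!=N$, all targets lie in $T$, and the elements of $T$ are sinks. So every element is transient. Put $g=s^\Sigma$, where $\Sigma$ is the pointwise stabilizer of $1$ and $2$. By Proposition \ref{symmetrize}, there are nonempty sets $U_a,U_b\subseteq U$ such that $\supp g$ consists of the orderings of $U\cup\{t\}$ with $x_2=t$ and $x_1\in U_t$, for $t\in T$.

Put $h=g*_3g^{(1\,3)}$. If $g^{(1\,3)}(x)=x_3$, then $h(x)=g(x)$. Otherwise an element of $T$ is placed in position $3$, and $h(x)=x_1$. So $\supp h$ consists of the $x\in\supp g$ with $x_3\notin U_{x_2}$. If $U_a\ne U$ or $U_b\ne U$, then $h$ is nontrivial, and
\[
|\supp h|\le2\cdot\frac{(k-1)^2}4\,(k-3)!=\Big(\frac12+o(1)\Big)N.
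\]
Since $h$ is determined by $T,U_a,U_b$ and one bit for each tuple in its support, there are at most $2^{N/2+o(N)}$ clones of this kind.

Now suppose that $U_a=U_b=U$. Each ordering $w$ of $U$ gives a map $t\mapsto g(w_1,t,w_2,\dots,w_{k-1})$ from $T$ to $T$. Let $g'$ be the $*_2$-product of the $g^\sigma$ over all $\sigma$ fixing $2$, with $g$ itself applied last. Then $g'\in\cC_1$ has the same support as $g$. Each of the maps associated to $g'$ is a composite of all the maps associated to $g$. If one of the latter is constant, then $g'$ is a fork. Otherwise they are all bijections, and $g'*_2g'$ returns $x_2$ on its support. This last operation is determined by $T$, so it accounts for at most $\binom n2$ clones.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Propositions \ref{switch-minimal} and \ref{fork-minimal}.

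There are at most $n^{n^3}$ minimal clones of arity at most $3$. By Theorem \ref{rosenberg}, those of arity $k\ge4$ are generated by $k$-ary semiprojections, so there are at most $n^{(n)_k}$ of them. For $k<n/2$ we have $(n)_k\le n!/\lceil n/2\rceil!$. Hence there are $2^{o(N)}$ minimal clones of arity less than $n/2$.

Among the clones of arity at least $n/2$, the external ones are covered by Propositions \ref{external-structure} and \ref{external-count}, and the internal ones by Proposition \ref{internal-count}. The number of minimal clones which are not on the list is therefore at most
\[
O\big(n^4\,2^{N-(n-3)!}\big)+2^{N/2+o(N)}=O\big(n^4\,2^{N-(n-3)!}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The formula for $M(n)$ follows from Theorem \ref{main} and Proposition \ref{family-count}.

Fix $m\ge1$ and put $k=n-m$. Since $(n-2)_{k-1}=N/(m-1)!$, Proposition \ref{family-count} gives
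\[
\log M_k(n)\ge \frac{N}{(m-1)!}-o(N).
\]
For $m\le2$, the matching upper bound follows from the formula for $M(n)$. For $m\ge3$, there are $2^{o(N)}$ internal clones of arity $k$ by Proposition \ref{internal-arity}, and at most $2^{N/(m-1)!+o(N)}$ external ones by Propositions \ref{external-structure} and \ref{external-count}.
\end{proof}

\end{document}
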